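# Spanning forests from matrix–vector queries: a half-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auza and Lee proved that $O(\log^4 n)$ Boolean matrix–vector queries to the adjacency matrix suffice to find a spanning forest of a weighted graph. We give a half-page proof that uses no outside theorem and no concentration inequality. It works in the same restricted query model as theirs and needs only $O(\log^3 n)$ queries. We also give short proofs, with better bounds, of the other two results in their abstract. A quantum algorithm needs only $O(\log^3 n)$ cut queries, and certifying connectivity takes exactly $n-1$ linear queries.

## 1. Previous results and what is new

Let $G=(V,w)$ be an undirected graph on $n\ge2$ known vertices with unknown nonnegative weights. Its edges are the pairs of positive weight. Write $A$ for its weighted adjacency matrix, $N(u)$ for the neighborhood of $u$, and $\ell=\lceil\log_2 n\rceil$.

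A *boundary query* specifies $S\subseteq V$ and returns
$$\partial S=\{u\notin S: N(u)\cap S\ne\emptyset\}.$$
If $x\in\{0,1\}^n$ is the indicator vector of $S$, then $\partial S$ has indicator vector $[Ax]_{>0}\circ(1-x)$. Boundary queries are therefore exactly the "master model" of Auza and Lee [AL21], and one matrix–vector query $Ax$ answers one boundary query.

The main theorem of [AL21] (Theorem 8 and Corollary 9) addresses a question of Sun, Woodruff, Yang and Zhang [SWYZ19]. It says that $O(\log^4 n)$ boundary queries, and hence as many matrix–vector queries, find a spanning forest with constant probability. The corollary states success probability $49/50$. We prove the following.

**Theorem 1.** *For every $0<\delta<1$, a randomized algorithm finds a spanning forest of $G$ with probability at least $1-\delta$ using*
$$2\ell(\ell+1)\,\lceil 24\ln(n/\delta)\rceil$$
*boundary queries, and hence using as many matrix–vector queries with Boolean vectors.*

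With $\delta=1/(50n)$ this is $O(\log^3 n)$ queries, so Theorem 1 contains the theorem of [AL21] at full strength.

### Comparison with the known proof

The proof in [AL21] simplifies an argument of Lee, Santha and Zhang [LSZ21], and it is the simplest previous proof that I know. It runs Borůvka's algorithm and requires that, in each round, *every* vertex with a neighbor across a random cut finds one with high probability. This takes three steps, each resting on an imported result:

1. Estimate all degrees, using a group-testing estimation theorem.
2. Bucket the vertices by degree and subsample for each bucket, using a Chernoff-type sampling lemma.
3. Learn the resulting sparse submatrices, using a group-testing recovery theorem.

Our proof has none of these steps. We learn an edge only when a vertex has *exactly one* neighbor in the sample. That situation can be recognized with certainty, so we never accept a false edge. It is then enough that one vertex per component succeeds with constant probability, which is a one-line calculation.

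The elementary ideas that remain are not new:

- Borůvka's algorithm with a coin flip per component is standard, and [AL21] also uses it.
- Sampling at all rates to isolate a witness appears in Seidel's work [Sei95]. Combining it with binary labels is familiar in group testing; see [ACK21, BH23].
- Liao and Chakrabarty [LC24] also avoid degree estimation by trying all rates, in a cut-query algorithm based on graph reconstruction theorems.
- Constant success probability per component is known to suffice for the graph sketches of [AGM12]; see [NY19].

The contribution is to show that these ideas alone prove the theorem, with a better bound.

### The other two results of [AL21]

Sections 3 and 4 treat the remaining results in the abstract of [AL21]. Neither section is needed for Theorem 1. To my knowledge, the middle column below gives the best previously stated bounds.

| Problem | [AL21] | This paper |
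|---|---|---|
| Spanning forest, boundary or matrix–vector queries | $O(\log^4 n)$ | $O(\log^3 n)$ |
| Spanning forest, quantum cut queries, integer weights below $M$ | $O(\log^4 n\,\log(Mn))$ | $O(\log^3 n)$ |
| Connectivity, zero-error linear queries | at least $n/4$ | at least $n-1$ |

## 2. Proof of Theorem 1

Say that a set $S$ *exposes* the edge $uv$ if $u\notin S$ and $N(u)\cap S=\{v\}$.

**Finding the exposed edges.** Label the vertices with distinct $\ell$-bit strings. Given $S$, query the $2\ell$ sets
$$\{v\in S: v_i=b\},\qquad 1\le i\le\ell,\quad b\in\{0,1\}.$$
For each $u\notin S$ and each position $i$, the answers tell us which bit values occur at position $i$ among the labels in $N(u)\cap S$. This set is a singleton if and only if exactly one value occurs at every position, and then those values spell its label. So $2\ell$ queries find precisely the edges exposed by $S$.

**The algorithm.** Start with the edgeless graph $H$ on $V$. Perform the following round $R=\lceil24\ln(n/\delta)\rceil$ times, and then output a spanning forest of $H$.

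> 1. Select each component of $H$ independently with probability $1/2$. Let $B$ be the union of the selected components.
> 2. For $j=0,\dots,\ell$, form $S_j$ by keeping each vertex of $B$ independently with probability $2^{-j}$. Add to $H$ all edges exposed by $S_j$.

This makes $2\ell(\ell+1)R$ queries, and $H$ is always a subgraph of $G$.

**Analysis.** Call a component of $H$ *open* if some edge of $G$ leaves it. If no component is open, then $H$ and $G$ have the same components and the output is correct. Call a component *absorbed* in a round if it lies outside $B$ and gains an edge into $B$.

Fix $H$ at the start of a round, an open component $C$, and an edge $uv$ with $u\in C$ and $v\notin C$. With probability $1/4$ we have $C\cap B=\emptyset$ and $v\in B$. Condition on any such $B$. Put $d=|N(u)\cap B|\ge1$, and take $j\le\ell$ with $d\le2^j<2d$. The probability that $u$ has exactly one neighbor in $S_j$ is
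$$d\,2^{-j}(1-2^{-j})^{d-1}\ \ge\ \tfrac12\left(1-\tfrac1d\right)^{d-1}\ \ge\ \tfrac1{2e}\ >\ \tfrac16,$$
where $0^0=1$. So each open component is absorbed with probability at least $1/24$.

An absorbed component joins an open component inside $B$, which is not itself absorbed. Hence the number of open components drops by at least the number absorbed, and its expectation is multiplied by at most $23/24$ in each round. After $R$ rounds the expectation is at most $ne^{-R/24}\le\delta$. Thus an open component remains with probability at most $\delta$. ∎

**Remark (zero error).** We can test whether an open component remains with $2\ell$ queries. Give the components of $H$ distinct $\ell$-bit labels. For each $i$ and $b$, query the union of the components whose $i$th bit is $b$. All answers are empty exactly when no component is open. Running rounds until this test passes gives a zero-error algorithm. Its expected number of rounds is at most $\sum_{r\ge0}\min(1,ne^{-r/24})=O(\log n)$, so it makes $O(\log^3 n)$ queries in expectation.

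## 3. Quantum cut queries

A *cut query* on $S$ returns $c(S)$, the total weight of the edges between $S$ and $V\setminus S$. A quantum algorithm may ask such queries in superposition. For spanning forests of unweighted graphs, [LSZ21] used $O(\log^8 n)$ quantum cut queries. Theorem 12 of [AL21] gives $O(\log^4 n\,\log(Mn))$ for integer weights below $M$.

**Theorem 2.** *If $G$ has nonnegative integer weights, a quantum algorithm finds a spanning forest with probability at least $49/50$ using $O(\log^3 n)$ cut queries. The bound does not depend on the size of the weights.*

Like the earlier proofs, ours adapts the Bernstein–Vazirani circuit [BV97]. They use it to compute entries of $Ax$ exactly. We only try to detect that an entry is nonzero, and we allow this to fail half the time.

**Lemma 3.** *For any $T\subseteq V$, four quantum cut queries return a random subset of $\partial T$ that contains each vertex of $\partial T$ with probability $1/2$.*

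*Proof.* For $u\notin T$ let $a_u=\sum_{v\in T}w(uv)$. For every $Y\subseteq V\setminus T$,
$$c(Y)-c(Y\cup T)=2\sum_{u\in Y}a_u-c(T).$$
Choose $\theta$ uniformly from $[0,2\pi)$. With one qubit for each $u\notin T$, prepare the uniform superposition over all $Y\subseteq V\setminus T$. Multiply $|Y\rangle$ by $e^{\mathrm i\theta(c(Y)-c(Y\cup T))}$, using two queries to compute the cut values and two to uncompute them. Up to a global phase, the state is now
$$\bigotimes_{u\notin T}\frac{|0\rangle+e^{2\mathrm i\theta a_u}|1\rangle}{\sqrt2}.$$
Apply a Hadamard gate to each qubit, measure, and return the vertices with outcome $1$. Given $\theta$, vertex $u$ is returned with probability $\sin^2(\theta a_u)$. This is $0$ if $a_u=0$, and its mean over $\theta$ is $1/2$ if $a_u$ is a positive integer. ∎

*Proof of Theorem 2.* Run the algorithm of Section 2 with $\delta=1/100$, but find the edges exposed by a set $S$ as follows. Perform $t$ independent trials, each applying Lemma 3 to a uniformly random subset $T\subseteq S$. For $u\notin S$ and $v\in S$, declare $uv$ exposed if some trial returns $u$ and every trial that returns $u$ has $v\in T$.

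Fix such a pair $(u,v)$. There are three cases.

- If $N(u)\cap S=\emptyset$, then $u$ is never returned, and the pair is correctly rejected.
- If $N(u)\cap S=\{v\}$, then each trial returns $u$ with probability $1/4$, and only when $v\in T$. One such trial ensures that the pair is correctly accepted.
- If $u$ has a neighbor $v'\in S\setminus\{v\}$, then with probability $1/8$ a trial has $v'\in T$, has $v\notin T$, and returns $u$. One such trial ensures that the pair is correctly rejected.

So some pair is misclassified with probability at most $n^2(7/8)^t$. The algorithm examines $(\ell+1)R$ sets $S$. With
$$t=\lceil 8\ln(100\,n^2(\ell+1)R)\rceil=O(\log n),$$
the probability of any misclassification is at most $1/100$. The total error is at most $1/50$, and the number of queries is $4t(\ell+1)R=O(\log^3 n)$. ∎

## 4. Linear queries

A *linear query* returns $\langle q,w\rangle$ for a chosen $q\in\mathbb R^{\binom n2}$. A set of queries *certifies* that $G$ is connected if every nonnegatively weighted graph on $V$ with the same answers is connected. As in [AL21], a zero-error algorithm is a distribution over correct deterministic algorithms.

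Theorem 26 of [AL21] shows that certifying an even cycle takes at least $n/4$ queries. Its proof converts certificate size into a rank minimization problem by linear programming duality, and then applies Gershgorin's theorem. Counting edges gives the exact answer for every connected graph.

**Theorem 4.** *For every connected weighted graph on $n$ vertices, the least number of linear queries that certifies connectivity is $n-1$. Hence every zero-error algorithm for connectivity makes at least $n-1$ linear queries on every connected input.*

*Proof.* Querying the $n-1$ edge weights of a spanning tree certifies connectivity.

Conversely, let the rows of $Q$ be $k$ certifying queries. Among all $w'\ge0$ with $Qw'=Qw$, choose one with the fewest edges. Suppose it has more than $k$ edges. Then some nonzero vector $z$ supported on those edges satisfies $Qz=0$, and we may assume that $z$ has a positive entry. Put $\lambda=\min_{e:\,z_e>0}w'_e/z_e$. Then $w'-\lambda z$ is a nonnegative solution with fewer edges, a contradiction. So $w'$ has at most $k$ edges. It is connected, so $k\ge n-1$.

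Finally, the queries that a correct deterministic algorithm makes on a connected input certify connectivity, because the algorithm runs identically on every input with the same answers. ∎

The support reduction above is the usual proof of Carathéodory's theorem for cones. That theorem is also used in [ACK21], in a lower bound for a different problem. In a similar spirit, Lee [Lee26] obtains a sparse graph from a short minimum-cut certificate. The algorithmic lower bound in Theorem 4 is tight up to a constant factor by [LC24].
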